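\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Modp}{\Mod_p}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
\newcommand{\bdy}{\partial}
\newcommand{\bdySP}{\partial_{\rm SP}}
\newcommand{\clOmm}{\overline{\Omega}^M}

\begin{document}

\title{Short proofs for prime ends and modulus ends in metric spaces}
\author{Claude}
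\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We give a short proof of the theorem of Adamowicz, Bj\"orn, Bj\"orn and
Shanmugalingam that, for $p>Q-1$, every $\Modp$-end of an almost John
domain is a prime end with singleton impression. Tonelli's theorem selects
one good point, and the Poincar\'e inequality is applied along one John curve.
Neither capacities nor covering lemmas are needed. We also shorten the
identification of singleton ends with the Mazurkiewicz boundary, and derive
from it the description of prime ends in domains which are finitely connected
at the boundary.}

\bigskip
\noindent{\small \emph{Key words and phrases}:
Almost John domain, doubling measure, finitely connected at the boundary,
Mazurkiewicz distance, metric space, $p$-modulus, Poincar\'e inequality,
prime end.}

\section{Introduction}

The metric boundary of a domain does not record from which side a point
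is approached. In the Dirichlet problem on a slit disk, for instance, it
forces the same data on both sides of the slit. For simply connected planar
domains this is remedied by the prime ends of Carath\'eodory~\cite{car}.
A theory for domains in metric spaces was developed by
Adamowicz--Bj\"orn--Bj\"orn--Shanmugalingam~\cite{ABBS}, and applied to the
Dirichlet problem by e.g.\ Estep--Shanmugalingam~\cite{ES}.

In \cite{ABBS}, ends are singled out in two ways: prime ends by minimality,
and $\Modp$-ends by a condition on the modulus of curve families.
That paper culminates in its Theorem~11.9, which says that in an almost John
domain every $\Modp$-end is a prime end with singleton impression, provided
that $p>Q-1$, where $Q$ is the exponent in the lower mass bound.
Our main purpose is to give a simpler proof of this theorem under the same
assumptions.

The only earlier proof known to us is the original one. It constructs a doubly
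indexed chain of balls leading to each point of a set, picks a ball of large
energy from each chain, and applies the $5$-covering lemma to bound the
Hausdorff content of the set by a capacity \cite[Lemmas~11.11 and~A.6]{ABBS}.
Capacity is then identified with modulus \cite[Lemmas~A.1 and~A.2]{ABBS},
using the measurability theorem of
J\"arvenp\"a\"a--J\"arvenp\"a\"a--Rogovin--Rogovin--Shanmugalingam~\cite{JJRRS}.
Such covering arguments are the usual route to lower bounds of this kind, see
Heinonen--Koskela~\cite[Theorem~5.9]{HeKo} and
Eriksson-Bique--Gibara--Korte--Shanmugalingam~\cite[Section~3]{EGKS}.

Those lemmas give more than the theorem requires, and we neither use nor
reprove them. If the impression contains two points $a$ and $b$, then each
set in the chain meets all spheres about $a$ with radii $0<t<d(a,b)$.
Since $|t|^{-\beta}$ is locally integrable for $\beta<1$, Tonelli's theorem
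gives a sphere such that every ball of radius $r$ centered on it carries
at most $Cr^\beta$ times the total energy of a given admissible function.
At a single point of that sphere, the Poincar\'e inequality then leads to a
convergent geometric series, and this finishes the proof.

The use of a well-chosen sphere when $p>Q-1$ goes back to
Gehring~\cite{Ge} in the Euclidean case; for metric spaces see
Haj\l asz--Koskela~\cite[Section~7]{HaKo}. Averaging a Riesz kernel is a
classical device in potential theory. The telescoping argument is that of
Haj\l asz--Koskela~\cite{HaKo95}, and balls placed in geometric progression
along a John curve appear e.g.\ in \cite[proof of Theorem~5.2]{EGKS}.
Our contribution is to combine these so that no estimate of Hausdorff
content by capacity is needed.

Sections~\ref{sect-prelim} and~\ref{sect-ends} contain the definitions and one
elementary lemma about chains. The main theorem is proved in
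Section~\ref{sect-John}, with two routine facts about upper gradients
verified in the appendix. Sections~\ref{sect-Maz} and~\ref{sect-fin} are not
needed for it. There we give short proofs of the principal topological
results of \cite{ABBS}, concerning the Mazurkiewicz boundary and finite
connectedness at the boundary. For these the ingredients are mostly those of
\cite{ABBS}, \cite{BBS} and \cite{ES}, and the saving comes from working in
the Mazurkiewicz completion throughout. No result from \cite{ABBS} is used
in any of the proofs.

\section{Preliminaries}\label{sect-prelim}

Let $1\le p<\infty$ and let $(X,d)$ be a metric space with a Borel measure
$\mu$ which is positive and finite on balls. Balls are open, and
$\tau B(x,r)=B(x,\tau r)$. We fix a bounded domain (nonempty connected open
set) $\Om\ne X$, and write $\de_G(x)=\dist(x,X\setm G)$ for $G\subset\Om$.

A Borel function $g\ge0$ is an \emph{upper gradient} of a real-valued
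function $u$ in an open set $G$ if $|u(x)-u(y)|\le\int_\ga g\,ds$ for every
rectifiable curve $\ga$ in $G$ with endpoints $x$ and $y$.
The space supports a \emph{$p$-Poincar\'e inequality} if there are $C>0$ and
$\la\ge1$ such that
\begin{equation}\label{eq-PI}
  \fint_B|u-u_B|\,d\mu\le C(\diam B)\biggl(\fint_{\la B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
for all balls $B$ and all $u\in L^p(X)$ with an upper gradient $g\in L^p(X)$
in $X$. Here $u_B=\fint_B u\,d\mu$ is the mean value. The measure is
\emph{doubling} if $\mu(2B)\le C\mu(B)$ for all balls $B$.

\medskip
\emph{As in \cite{ABBS}, our standing assumptions are completeness of $X$,
the doubling condition and the $p$-Poincar\'e inequality.}
\medskip

They imply that $X$ is proper (closed bounded sets are compact) and
quasiconvex, and thus locally connected, see
Bj\"orn--Bj\"orn~\cite[Proposition~3.1 and Theorem~4.32]{BB}.
Let $Q>0$ be any exponent for which the lower mass bound
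\[
  \frac{\mu(B(y,r))}{\mu(B(x,R))}\ge\frac1C\Bigl(\frac rR\Bigr)^Q,
  \quad y\in B(x,R),\ 0<r\le R,
\]
holds. Taking for $B(x,R)$ a fixed large ball, we find $c>0$ such that
\begin{equation}\label{eq-mass}
  \mu(B(y,r))\ge cr^Q\quad\text{for } y\in\Om\text{ and } 0<r\le\de_\Om(y).
\end{equation}

For $E,K\subset\Om$, a Borel function $\rho:X\to[0,\infty]$ is
\emph{admissible} if $\int_\ga\rho\,ds\ge1$ for all nonconstant rectifiable
curves $\ga$ joining $E$ to $K$ in $\Om$. The \emph{modulus}
$\Modp(E,K,\Om)$ is the infimum of $\int_X\rho^p\,d\mu$ over such $\rho$.
By the Vitali--Carath\'eodory theorem, every nonnegative $\rho\in L^p(X)$ is
an $L^p$-limit of lower semicontinuous pointwise majorants, see
Heinonen--Koskela--Shanmugalingam--Tyson~\cite[Section~4.2]{HKST}.
It therefore suffices to consider lower semicontinuous $\rho$.

The \emph{Mazurkiewicz distance} $d_M(x,y)$ between $x,y\in\Om$ is the infimum
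of the diameters of connected subsets of $\Om$ containing both points.
It is a metric with $d\le d_M$, and by local connectedness the two metrics
induce the same topology on $\Om$. Unless we say otherwise, balls, diameters
and closures refer to $d$.

\section{Ends, prime ends and modulus ends}\label{sect-ends}

The following notions are from \cite[Sections~4 and~6]{ABBS}.

\begin{deff}
A \emph{chain} is a decreasing sequence $\{E_k\}_{k=1}^\infty$ of connected
proper subsets of $\Om$ such that, for all $k$,
\[
  \overline{E}_k\cap\bdy\Om\ne\varnothing\quad\text{and}\quad
  \sigma_k:=\dist(\Om\cap\bdy E_{k+1},\Om\cap\bdy E_k)>0,
\]
and whose \emph{impression} $I=\bigcap_k\overline{E}_k$ lies in $\bdy\Om$.
It \emph{divides} a chain $\{F_k\}_{k=1}^\infty$ if every $F_k$ contains some
$E_l$. An \emph{end} $[E_k]$ is an equivalence class of chains under mutual
division. Impressions and division are well defined for ends.

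An end is a \emph{prime end} if no other end divides it, a \emph{singleton end}
if its impression is one point, and a \emph{$\Modp$-end} if it is represented
by a chain with
\[
  \lim_{k\to\infty}\Modp(E_k,K,\Om)=0\quad\text{for all compact } K\subset\Om.
\]
A \emph{$\Modp$-prime end} is a $\Modp$-end divided by no other $\Modp$-end.
We write $\bdy_E\Om$, $\bdy_P\Om$ and $\bdySP\Om$ for the sets of ends, prime
ends and singleton ends.
\end{deff}

The next lemma contains all that we need about chains. Its content is in
\cite[Section~7]{ABBS}, and the role of \ref{it-sep} was stressed in
\cite[Section~2]{ES}.

\begin{lem}\label{lem-chain}
Let $\{E_k\}_{k=1}^\infty$ be a chain with impression $I$.
\begin{enumerate}
\item\label{it-cpt}
The set $I$ is nonempty, and each compact $K\subset\Om$ is disjoint from $E_k$
for large $k$. If $I$ is a singleton, then $\diam E_k\to0$.
\item\label{it-sep}
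If $x\in E_{k+1}$ and $y\in\Om\setm E_k$, then $d_M(x,y)\ge\sigma_k$.
In particular, $E_{k+1}$ lies in the interior of $E_k$.
\item\label{it-prime}
If $I$ is a singleton, then $[E_k]$ is a prime end.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{it-cpt} The sets $\overline{E}_k$ are nonempty, compact and decreasing.
Hence $I\ne\varnothing$, and every open set containing $I$ contains $E_k$ for
large $k$.

\ref{it-sep} A connected subset of $\Om$ containing $x$ and $y$ meets both
$\bdy E_{k+1}$ and $\bdy E_k$.

\ref{it-prime} Let $\{F_k\}_{k=1}^\infty$ divide $\{E_k\}_{k=1}^\infty$ and fix
$k$. Each $E_l$ is connected and meets $F_{k+1}$, and $\diam E_l\to0$.
By \ref{it-sep}, applied to $\{F_k\}_{k=1}^\infty$, we get $E_l\subset F_k$ for
large $l$. Thus $[F_k]=[E_k]$.
\end{proof}

\section{Modulus ends in almost John domains}\label{sect-John}

\begin{deff}
A domain $G\subset\Om$ is a \emph{John domain}, with center $x_0\in G$ and
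constant $C_G\ge1$, if for each $x\in G$ there is an arc length parameterized
curve $\ga:[0,l]\to G$ from $x$ to $x_0$ with
\begin{equation}\label{eq-John}
  s\le C_G\de_G(\ga(s))\quad\text{for } 0\le s\le l.
\end{equation}
We call $\Om$ an \emph{almost John domain} if there are closed sets
$F\subset\overline{\Om}$ with arbitrarily small $\mathcal{H}^1_\infty(F)$ such
that $\Om\setm F$ is a John domain. Here $\mathcal{H}^1_\infty(F)$ is the
infimum of $\sum_j r_j$ over all countable covers of $F$ by balls $B(x_j,r_j)$.
\end{deff}

A $1$-Lipschitz function $f:X\to\mathbb{R}$ maps each ball of radius $r$ into an
interval of length $2r$. With $|\cdot|$ denoting Lebesgue measure, we thus have
\begin{equation}\label{eq-proj}
  |f(F)|\le2\mathcal{H}^1_\infty(F).
\end{equation}

We can now state the main theorem, which is Theorem~11.9 in \cite{ABBS}.

\begin{thm}\label{thm-main}
Let $\Om$ be an almost John domain and let $p>Q-1$. Then all $\Modp$-ends of
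$\Om$ are prime ends and have singleton impressions.
\end{thm}

The restriction on $p$ cannot be dropped, see \cite[Example~6.3]{ABBS}.
The proof rests on the following estimate at a single point.

\begin{lem}\label{lem-point}
Let $G\subset\Om$ be a John domain with center $x_0$, let $\beta>Q-p$ and put
\[
  K=\{y\in X: d(y,x_0)\le\tfrac12\de_G(x_0)\}.
\]
Let $u:\Om\to[0,1]$ be a Borel function with an upper gradient $\rho\in L^p(X)$
in $\Om$, such that $u=0$ on $K$ and $u=1$ near a point $x\in G$. If
\begin{equation}\label{eq-growth}
  \int_{B(x,r)}\rho^p\,d\mu\le Mr^\beta\quad\text{for all } r>0,
\end{equation}
then $M\ge c_0$, where $c_0>0$ is independent of $x$, $u$ and $\rho$.
\end{lem}

\begin{proof}
Let $\ga:[0,l]\to G$ join $x$ to $x_0$ as in \eqref{eq-John}, so that
$0<l\le C_G\de_G(x_0)$. Put
\[
  \eps=\frac1{4\la C_G},\quad s_j=(1-\eps)^jl\quad\text{and}\quad
  B_j=B(\ga(s_j),\eps s_j),\quad j=0,1,\ldots.
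\]
Since $d(\ga(s_j),\ga(s_{j+1}))\le\eps s_j$, $d(\ga(s_j),x)\le s_j$ and
$\eps\le\frac14$, we see using \eqref{eq-John} that
\[
  B_0\subset K,\quad B_{j+1}\subset2B_j\subset4B_{j+1}\quad\text{and}\quad
  4\la B_j\subset G\cap B(x,2s_j).
\]
In particular, $u_{B_0}=0$ and $u_{B_j}=1$ for large $j$. By
Lemma~\ref{lem-local}, the Poincar\'e inequality applies to $u$ and $\rho$ on
$2B_j$. Together with doubling, \eqref{eq-mass} and \eqref{eq-growth}, it gives
\[
  |u_{B_{j+1}}-u_{B_j}|\le C\fint_{2B_j}|u-u_{2B_j}|\,d\mu
  \le Cs_j\biggl(\fint_{2\la B_j}\rho^p\,d\mu\biggr)^{1/p}
  \le CM^{1/p}s_j^\alpha,
\]
where $\alpha=(p+\beta-Q)/p>0$ and $C$ is independent of $j$, $x$, $u$ and
$\rho$. Summing over $j$ yields
\[
  1\le CM^{1/p}\,\frac{(C_G\de_G(x_0))^\alpha}{1-(1-\eps)^\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-chain}, it is enough to show that if the impression of a
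chain $\{E_k\}_{k=1}^\infty$ contains two points $a\ne b$, then
$\Modp(E_k,K,\Om)\not\to0$ for some compact $K\subset\Om$.

Put $D=d(a,b)$ and $f=d(\,\cdot\,,a)$. As $E_k$ is connected, $f(E_k)\supset(0,D)$
for all $k$. Choose a closed set $F\subset\overline{\Om}$ with
$\mathcal{H}^1_\infty(F)<D/4$ such that $G=\Om\setm F$ is a John domain.
By \eqref{eq-proj}, the set $T=(0,D)\setm f(F)$ has $|T|>D/2$.
Since $p>Q-1$, we can fix $\beta$ with
\[
  \max\{0,Q-p\}<\beta<1.
\]
Let $K$ and $c_0$ be as in Lemma~\ref{lem-point}.

Take any $k$ so large that $E_k\cap K=\varnothing$, and let $\rho\in L^p(X)$ be
lower semicontinuous and admissible for $\Modp(E_k,K,\Om)$. For $y\in\Om$ define
\begin{equation}\label{eq-u}
  u(y)=\min\biggl\{1,\inf_\ga\int_\ga\rho\,ds\biggr\},
\end{equation}
where $\ga$ runs over the rectifiable (possibly constant) curves from $K$ to $y$
in $\Om$. Then $u=0$ on $K$ and $u=1$ on $E_k$. By Lemma~\ref{lem-Borel}, $u$ is
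a Borel function with upper gradient $\rho$ in $\Om$.

To choose the point $x$, let
\[
  M(t)=\int_X\frac{\rho(y)^p}{|f(y)-t|^\beta}\,d\mu(y),
\]
where the integrand is taken to be zero when $\rho(y)=0$.
Since $\int_0^D|s-t|^{-\beta}\,dt\le2D^{1-\beta}/(1-\beta)$ for all real $s$,
Tonelli's theorem shows that
\[
  \int_0^DM(t)\,dt\le\frac{2D^{1-\beta}}{1-\beta}\int_X\rho^p\,d\mu.
\]
Hence there is $t\in T$ with
\[
  M(t)\le\frac4{(1-\beta)D^\beta}\int_X\rho^p\,d\mu.
\]
Pick $x\in E_{k+1}$ with $f(x)=t$. Then $x\in G$ because $t\notin f(F)$, and
$u=1$ near $x$ by Lemma~\ref{lem-chain}\,\ref{it-sep}. Moreover, $|f-t|<r$ on
$B(x,r)$, so \eqref{eq-growth} holds with $M=M(t)$.
Lemma~\ref{lem-point} gives $M(t)\ge c_0$. Taking the infimum over $\rho$, we
conclude that
\[
  \Modp(E_k,K,\Om)\ge\tfrac14c_0(1-\beta)D^\beta>0
  \quad\text{for all large } k.\qedhere
\]
\end{proof}

\section{Singleton ends and the Mazurkiewicz boundary}\label{sect-Maz}

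\emph{In this section and the next, except for Corollary~\ref{cor-Modp},
it is enough that $X$ is proper and locally connected.}

\medskip

We first recall the topology from \cite[Section~8]{ABBS}. For $A\subset\Om$, let
\[
  A^*=A\cup\{[E_k]\in\bdy_E\Om: E_k\subset A\text{ for some } k\}.
\]
A sequence in $\Om\cup\bdy_E\Om$ converges to the end $[E_k]$ if it eventually
lies in each $E_k^*$. It converges to $x\in\Om$ if it eventually lies in $\Om$
and tends to $x$ with respect to $d$. A set is closed if it contains all limits
of its sequences. (Allowing only sequences of points and sequences of ends, as
in \cite{ABBS}, gives the same closed sets, since one can pass to subsequences.)
Subsets of $\Om\cup\bdy_E\Om$ carry the relative topology.

Let $\clOmm$ be the completion of $(\Om,d_M)$ and let
$\bdy_M\Om=\clOmm\setm\Om$. The following is Theorem~9.6 in \cite{ABBS}.

\begin{thm}\label{thm-Maz}
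The identity on $\Om$ extends to a homeomorphism
$e:\clOmm\to\Om\cup\bdySP\Om$.
\end{thm}

Let $\pi:\clOmm\to\overline{\Om}$ be the $1$-Lipschitz extension of the identity.
If $\pi(\xi)\in\Om$, then $\xi=\pi(\xi)$, because $d$ and $d_M$ induce the same
topology on $\Om$. Thus $\Om=\pi^{-1}(\Om)$ is open in $\clOmm$ and
$\pi(\bdy_M\Om)\subset\bdy\Om$. We shall compare chains with the nonempty open
sets
\[
  U(\xi,r)=\{x\in\Om: d_M(x,\xi)<r\},\quad\xi\in\clOmm,\ r>0.
\]

\begin{lem}\label{lem-V}
For each $\xi\in\bdy_M\Om$ there are numbers $r_k\searrow0$ and a chain
$\{V_k\}_{k=1}^\infty$ of open sets, with impression $\{\pi(\xi)\}$, such that
\begin{equation}\label{eq-V}
  U(\xi,r_k)\subset V_k\subset U(\xi,7r_k).
\end{equation}
\end{lem}

\begin{proof}
Let $a=\pi(\xi)$ and let $r_k$ decrease strictly to $0$, with
$\Om\not\subset B(a,3r_1)$. Any two points of $U(\xi,r_k)\subset B(a,r_k)$ lie in
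a connected subset of $\Om$ of diameter less than $2r_k$. Hence $U(\xi,r_k)$ lies
in one component $V_k$ of $\Om\cap B(a,3r_k)$. As $\diam V_k\le6r_k$, we get
\eqref{eq-V}. The sets $V_k$ decrease and $\bigcap_k\overline{V}_k=\{a\}$.
By local connectedness, $V_k$ is open and $d(\,\cdot\,,a)=3r_k$ on
$\Om\cap\bdy V_k$. So $\{V_k\}_{k=1}^\infty$ is a chain.
\end{proof}

We define $e(\xi)=[V_k]$ for $\xi\in\bdy_M\Om$, and $e(x)=x$ for $x\in\Om$.

\begin{lem}\label{lem-div}
Let $[E_k]$ be an end, and let $\xi\in\clOmm$ belong to the $d_M$-closure of
every $E_k$. Then $\xi\in\bdy_M\Om$ and $e(\xi)$ divides $[E_k]$.
\end{lem}

\begin{proof}
As $\pi(\xi)$ lies in the impression, $\xi\notin\Om$.
Lemma~\ref{lem-chain}\,\ref{it-sep} shows that $U(\xi,\sigma_k)\subset E_k$, and
the claim follows from \eqref{eq-V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Maz}]
Let $[E_k]$ be a singleton end and choose $x_k\in E_k$. Since $E_k$ is connected
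and $\diam E_k\to0$, these points converge to some $\xi\in\clOmm$.
By Lemma~\ref{lem-div}, $e(\xi)$ divides $[E_k]$, which is a prime end by
Lemma~\ref{lem-chain}\,\ref{it-prime}. Thus $e(\xi)=[E_k]$ and $e$ is surjective.

For all $\xi,\eta\in\clOmm$ and $r>0$ we have
\begin{equation}\label{eq-nbhd}
  d_M(\eta,\xi)<r\quad\Longrightarrow\quad e(\eta)\in U(\xi,r)^*
  \quad\Longrightarrow\quad d_M(\eta,\xi)\le r.
\end{equation}
This is trivial for $\eta\in\Om$, and otherwise follows from \eqref{eq-V} applied
to $\eta$. In particular, $e$ is injective.

If $\eta_n\to\xi$ in $\clOmm$, then $e(\eta_n)$ converges to $e(\xi)$. For
$\xi\in\Om$ this holds since $\Om$ is open in $\clOmm$, and otherwise since
$e(\eta_n)\in U(\xi,r_k)^*\subset V_k^*$ for large $n$. Hence preimages of closed
sets are closed, and $e$ is continuous.

Finally, a sequence converging to an element of $U(\xi,r)^*$ eventually lies in
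that set, by the definition of convergence. So $U(\xi,r)^*$ is an open
neighborhood of $e(\xi)$, and \eqref{eq-nbhd} shows that $e^{-1}$ is continuous.
\end{proof}

\section{Finite connectedness at the boundary}\label{sect-fin}

The domain $\Om$ is \emph{finitely connected at the boundary} if each
$a\in\bdy\Om$ has arbitrarily small open neighborhoods $W$ such that $W\cap\Om$
has finitely many components. A point $a\in\bdy\Om$ is \emph{accessible} if
$a=\ga(1)$ for some curve $\ga:[0,1]\to X$ with $\ga([0,1))\subset\Om$.

The next result comprises Theorem~10.10 and the first part of Theorem~10.8 in
\cite{ABBS}. The equivalence of \ref{f-a} and \ref{f-d} is due to
Karmazin~\cite{Ka} and Bj\"orn--Bj\"orn--Shanmugalingam~\cite[Theorem~1.1]{BBS};
we include its proof.

\begin{thm}\label{thm-fin}
These four conditions are equivalent\/\textup{:}
\begin{enumerate}
\item\label{f-a} $\Om$ is finitely connected at the boundary\/\textup{;}
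\item\label{f-b} $\bdy_P\Om=\bdySP\Om$ and $\Om\cup\bdy_P\Om$ is compact\/\textup{;}
\item\label{f-c} $\Om\cup\bdySP\Om$ is compact\/\textup{;}
\item\label{f-d} $\clOmm$ is compact.
\end{enumerate}
When they hold, each end is divided by a singleton end, and each $a\in\bdy\Om$
is accessible and forms the impression of a prime end.
\end{thm}

\begin{proof}
\ref{f-a} $\Rightarrow$ \ref{f-d}
Given $r>0$, cover the compact set $\overline{\Om}$ by finitely many open sets $W$
of diameter less than $r$ such that $W\cap\Om$ has finitely many components.
These components have $d_M$-diameter less than $r$, so $(\Om,d_M)$ is totally
bounded.

\ref{f-d} $\Rightarrow$ \ref{f-a}
Points of $B(a,r)$ in different components of $\Om\cap B(a,2r)$ are at
$d_M$-distance at least $r$. Hence only finitely many of these components meet
$B(a,r)$. Their union with $B(a,r)$ serves as $W$.

\ref{f-b} $\Rightarrow$ \ref{f-c} $\Leftrightarrow$ \ref{f-d}
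The first implication is trivial, and the equivalence follows from
Theorem~\ref{thm-Maz}.

\ref{f-d} $\Rightarrow$ \ref{f-b}
For any chain, the $d_M$-closures of its sets have a common point, by compactness.
So by Lemma~\ref{lem-div} each end is divided by a singleton end. Together with
Lemma~\ref{lem-chain}\,\ref{it-prime} this gives $\bdy_P\Om=\bdySP\Om$, and
\ref{f-c} gives the compactness.

Finally, \ref{f-d} implies that $\pi(\clOmm)=\overline{\Om}$. Thus each
$a\in\bdy\Om$ forms the impression of a chain $\{V_k\}_{k=1}^\infty$ as in
Lemma~\ref{lem-V}. Connected open subsets of a complete locally connected metric
space are pathconnected (the Mazurkiewicz--Moore--Menger theorem, see
\cite[Section~2]{BBS}). Choose $x_k\in V_k$ and join $x_k$ to $x_{k+1}$ within
$V_k$. The concatenation of these curves tends to $a$.
\end{proof}

This applies to almost John domains, as first shown in \cite[Theorem~11.5]{ABBS}.
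Condition \ref{f-d} can be checked directly.

\begin{prop}\label{prop-John}
If $\Om$ is an almost John domain, then $\clOmm$ is compact.
\end{prop}

\begin{proof}
Let $0<r<\frac12\diam\Om$, and let $G=\Om\setm F$ be a John domain with center
$x_0$, where $\mathcal{H}^1_\infty(F)<r/2$. For $x\in\Om$, let $V$ be the component
of $\Om\cap B(x,r)$ containing $x$. Since $\Om$ is connected and $V\ne\Om$, the set
$V$ has a boundary point in $\Om$, necessarily at distance $r$ from $x$. So
$d(\,\cdot\,,x)$ maps $V$ onto $[0,r)$, and by \eqref{eq-proj} there is
$y\in V\setm F$. Following a John curve from $y$ for length $r$, or until it ends,
we reach the set
\[
  L=\{x_0\}\cup\{z:\de_\Om(z)\ge r/C_G\}.
\]
Thus every $x\in\Om$ is within $d_M$-distance $3r$ of $L$. As $L$ is a compact
subset of $\Om$, it is $d_M$-compact. Since $r$ was arbitrarily small,
$(\Om,d_M)$ is totally bounded.
\end{proof}

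We close with the second part of Theorem~10.8 and with Proposition~11.13 in
\cite{ABBS}. The hypothesis $1\le p\in Q(a)\ne(0,1]$ made there implies the
hypothesis on $\mu$ below.

\begin{cor}\label{cor-Modp}
Assume that for each $a\in\bdy\Om$ there are $C>0$ and $q\ge p$, with $q>1$, such
that $\mu(B(a,r))\le Cr^q$ for all small $r$. If $\Om$ is finitely connected at
the boundary, then the singleton ends, the prime ends and the $\Modp$-prime ends
coincide. If $\Om$ is an almost John domain and $p>Q-1$, then they also coincide
with the $\Modp$-ends.
\end{cor}

\begin{proof}
Let $[E_k]$ have impression $\{a\}$, let $K\subset\Om$ be compact, and fix a small
positive $R<\dist(a,K)$. Put $f=d(\,\cdot\,,a)$, and let $\rho_n=1/(nf)$ where
$2^{-n}R\le f<R$ and $\rho_n=0$ elsewhere. For large $k$ we have
$E_k\subset B(a,2^{-n}R)$, and then $\rho_n/\log2$ is admissible for
$\Modp(E_k,K,\Om)$. Summing over annuli gives
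\[
  \int_X\rho_n^p\,d\mu\le Cn^{-p}\sum_{j=0}^{n-1}2^{j(p-q)}\to0
  \quad\text{as } n\to\infty,
\]
because $q>p$ or $q=p>1$. So singleton ends are $\Modp$-ends and, being prime,
$\Modp$-prime ends. Conversely, by Theorem~\ref{thm-fin} a $\Modp$-prime end is
divided by a singleton end, and hence equals it. The rest follows from
Theorem~\ref{thm-fin}, Proposition~\ref{prop-John} and Theorem~\ref{thm-main}.
\end{proof}

\section*{Appendix. Two facts about upper gradients}
\setcounter{section}{1}
\setcounter{thm}{0}
\renewcommand{\thesection}{\Alph{section}}

Both facts are standard. We prove them to show that Section~\ref{sect-John}
does not depend on any deeper result.

\begin{lem}\label{lem-local}
Let $u:\Om\to[0,1]$ be a Borel function with an upper gradient $g\in L^p(X)$ in
$\Om$. Then \eqref{eq-PI} holds for every ball $B$ with $2\la B\subset\Om$.
\end{lem}

\begin{proof}
Let $\eta:X\to[0,1]$ be $L$-Lipschitz, equal to $1$ on $\la B$ and supported in
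$2\la B$. Then $h=L\chi_{2\la B\setm\la B}$ is an upper gradient of $\eta$.
Let $v=\eta u$, extended by zero. For a rectifiable curve with endpoints $x$ and
$y$, the difference $|v(x)-v(y)|$ is at most $|u(x)-u(y)|+|\eta(x)-\eta(y)|$ if the
curve stays in $\Om$. Otherwise it is at most $\eta(x)+\eta(y)$, and the curve
passes through a zero of $\eta$. Hence $g+h$ is an upper gradient of $v$ in $X$.
Now apply \eqref{eq-PI} to $v$ and $g+h$, which equal $u$ and $g$ on $\la B$.
\end{proof}

The next lemma is the elementary lower semicontinuous case of the measurability
results in \cite{JJRRS}.

\begin{lem}\label{lem-Borel}
Let $K\subset\Om$ be compact and let $\rho:X\to[0,\infty]$ be lower semicontinuous.
Then $u$ in \eqref{eq-u} is a Borel function with upper gradient $\rho$ in $\Om$.
\end{lem}

\begin{proof}
The upper gradient inequality follows by concatenating curves.

The functional $\ga\mapsto\int_\ga\rho\,ds$ is lower semicontinuous under uniform
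convergence of rectifiable curves $\ga:[0,1]\to X$. Indeed, for continuous $\rho$
it is the supremum, over all partitions $\{t_i\}$ of $[0,1]$, of the continuous
functionals
\[
  \sum_i d(\ga(t_{i-1}),\ga(t_i))\min_{[t_{i-1},t_i]}\rho\circ\ga,
\]
and in general $\rho$ is an increasing limit of nonnegative continuous functions.

Let $0<c\le1$. By the above and the Arzel\`a--Ascoli theorem, the $n$-Lipschitz
curves $\ga:[0,1]\to\{y:\de_\Om(y)\ge1/n\}$ with $\ga(0)\in K$ and
$\int_\ga\rho\,ds\le c-1/n$ form a compact family. Their endpoints $\ga(1)$
therefore form a compact set $A_n$, and
$\{y\in\Om:u(y)<c\}=\bigcup_{n=1}^\infty A_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBS}
{\sc T. Adamowicz, A. Bj\"orn, J. Bj\"orn} and {\sc N. Shanmugalingam},
Prime ends for domains in metric spaces,
{\it Adv. Math.} {\bf 238} (2013), 459--505; arXiv:1204.6444.
(Numbering as in the version of April 2012.)

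\bibitem{BB}
{\sc A. Bj\"orn} and {\sc J. Bj\"orn},
{\it Nonlinear Potential Theory on Metric Spaces},
EMS Tracts in Mathematics {\bf 17}, European Math. Soc., Z\"urich, 2011.

\bibitem{BBS}
{\sc A. Bj\"orn, J. Bj\"orn} and {\sc N. Shanmugalingam},
The Mazurkiewicz distance and sets that are finitely connected at the boundary,
{\it J. Geom. Anal.} {\bf 26} (2016), 873--897; arXiv:1311.5122.

\bibitem{car}
{\sc C. Carath\'eodory},
\"Uber die Begrenzung einfach zusammenh\"angender Gebiete,
{\it Math. Ann.} {\bf 73} (1913), 323--370.

\bibitem{EGKS}
{\sc S. Eriksson-Bique, R. Gibara, R. Korte} and {\sc N. Shanmugalingam},
Traces of Newton--Sobolev functions on the visible boundary of domains in doubling
metric measure spaces supporting a $p$-Poincar\'e inequality, arXiv:2308.09800.

\bibitem{ES}
{\sc D. Estep} and {\sc N. Shanmugalingam},
Geometry of prime end boundary and the Dirichlet problem for bounded domains in
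metric measure spaces,
{\it Potential Anal.} {\bf 42} (2015), 335--363; arXiv:1405.2444.

\bibitem{Ge}
{\sc F. W. Gehring},
Rings and quasiconformal mappings in space,
{\it Trans. Amer. Math. Soc.} {\bf 103} (1962), 353--393.

\bibitem{HaKo95}
{\sc P. Haj\l asz} and {\sc P. Koskela},
Sobolev meets Poincar\'e,
{\it C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 320} (1995), 1211--1215.

\bibitem{HaKo}
{\sc P. Haj\l asz} and {\sc P. Koskela},
Sobolev met Poincar\'e,
{\it Mem. Amer. Math. Soc.} {\bf 145} (2000), no.~688.

\bibitem{HeKo}
{\sc J. Heinonen} and {\sc P. Koskela},
Quasiconformal maps in metric spaces with controlled geometry,
{\it Acta Math.} {\bf 181} (1998), 1--61.

\bibitem{HKST}
{\sc J. Heinonen, P. Koskela, N. Shanmugalingam} and {\sc J. T. Tyson},
{\it Sobolev Spaces on Metric Measure Spaces},
Cambridge Univ. Press, Cambridge, 2015.

\bibitem{JJRRS}
{\sc E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, K. Rogovin, S. Rogovin} and
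{\sc N. Shanmugalingam},
Measurability of equivalence classes and MEC$_p$-property in metric spaces,
{\it Rev. Mat. Iberoam.} {\bf 23} (2007), 811--830.

\bibitem{Ka}
{\sc A. P. Karmazin},
{\it Quasiisometries, the Theory of Prime Ends and Metric Structures on Domains},
Surgut, 2008 (Russian).

\end{thebibliography}

\end{document}
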